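# A short proof of the representation theorem for orthogonally additive polynomials on non-commutative $L^p$-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alaminos, Godoy and Villena proved that a continuous $m$-homogeneous polynomial on $L^p(\mathcal M,\tau)$ that is orthogonally additive on positive elements has the form $\Phi(x^m)$, with $\Phi$ continuous and linear on $L^{p/m}(\mathcal M,\tau)$. We give a short direct proof, valid for all $0<p<\infty$ and for values in any Hausdorff topological vector space. We define $\Phi$ on the whole space by an explicit formula and obtain its linearity by differentiating the polynomial once at a projection.

## 1. Introduction

Let $\mathcal M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. For $0<r<\infty$, let $L^r$ be the space of $\tau$-measurable operators $x$ with $\|x\|_r=\tau(|x|^r)^{1/r}<\infty$. Let $S$ be the linear span of the positive elements of $\mathcal M$ whose support has finite trace. The subscripts $+$ and $\mathrm{sa}$ on a space denote its positive and self-adjoint elements.

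Let $X$ be a complex Hausdorff topological vector space, not necessarily locally convex or complete, and let $m\ge2$ be an integer. A map $P\colon L^p\to X$ is an *$m$-homogeneous polynomial* if $P(x)=\varphi(x,\dots,x)$ for an $m$-linear map $\varphi$, which we take to be symmetric. It is *orthogonally additive* on a set $A$ if $P(x+y)=P(x)+P(y)$ whenever $x,y\in A$ and $xy^*=y^*x=0$.

**Theorem** (Alaminos–Godoy–Villena [1, Theorem 3.2]). *Let $0<p<\infty$ and let $P\colon L^p\to X$ be a continuous $m$-homogeneous polynomial. The following are equivalent:*

- *(i) there is a continuous linear map $\Phi\colon L^{p/m}\to X$ with $P(x)=\Phi(x^m)$ for all $x\in L^p$;*
- *(ii) $P$ is orthogonally additive on $L^p_{\mathrm{sa}}$;*
- *(iii) $P$ is orthogonally additive on $S_+$.*

*The map $\Phi$ in (i) is unique.*

### Previous work

Sundaresan [9] obtained such a representation for $\ell^p$ and $L^p[0,1]$. Pérez-García and Villanueva [8] treated $C(K)$, for which Carando, Lassalle and Zalduendo [5] gave a short proof. Benyamini, Lassalle and Llavona [3] treated Banach lattices, and Palazuelos, Peralta and Villanueva [7] treated $C^*$-algebras.

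To my knowledge, the only earlier proof of the full theorem is the one in [1]. It has three stages.

1. A polynomial identity in $m$ variables shows that all mixed values of $\varphi$ on a family of orthogonal projections vanish. Together with an identity principle, this gives a representation theorem for von Neumann algebras [1, Lemma 2.1, Theorem 2.5, Corollary 2.6].
2. That theorem is applied to every corner $e\mathcal Me$ with $\tau(e)<\infty$. A uniqueness result [1, Theorem 2.2(ii)] shows that the resulting maps are compatible, and they are glued to a linear map on $S$.
3. This map is shown to be continuous and is extended to a map from $L^{p/m}$ into the completion of $X$. The representation is extended by density, and the range is then shown to lie in $X$.

### What is new

The contribution of this note is the proof. We start from a map that is defined on all of $L^{p/m}$, takes values in $X$, and represents $P$ on positive elements by definition. The task is then to show that it is linear.

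- The main computation reads off the coefficient of $t$ in $P(e+ta)$, for a projection $e$. We need neither the vanishing of mixed values nor a preliminary theorem on operator algebras.
- Linearity passes from $S$ to $L^{p/m}$ by one limit, using continuity at $0$. No maps are glued or extended, $X$ is not completed, and there is no range to check.
- The representation passes from positive to arbitrary elements by substituting $t=i$ in a polynomial of one variable.

Since linearity uses only a first derivative of $P$, the argument also applies to maps of non-integer degree, for which there is no multilinear map (Section 4).

Several ingredients are borrowed. Finite corners, spectral approximation and the expression $\varphi(x,e,\dots,e)$ all occur in [1], and the last also occurs in [2, Lemma 2.1]. Formula (2) below, which is our definition, is used in [1] to check the continuity of a map already constructed. In vector lattices, the additivity of $a\mapsto P(a^{1/m})$ corresponds to Kusraeva's root mean power identity; see [4]. No result on orthogonally additive maps is assumed here.

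## 2. Standard facts

Besides the spectral theorem, we use only the following. See [6] for background on $L^r$.

**(A)** $\|\cdot\|_r$ is a norm for $r\ge1$ and an $r$-norm for $r<1$, and $\|x^*\|_r=\|x\|_r$. A product of $m$ elements of $L^p$ lies in $L^{p/m}$, by Hölder's inequality.

**(B)** For $a\in L^r_+$, the formula $\nu_a(E)=\tau(1_E(a))$ defines a Borel measure on $(0,\infty)$. We have $\tau(f(a))=\int f\,d\nu_a$ for every locally bounded Borel function $f\ge0$ on $[0,\infty)$ with $f(0)=0$.

**(C)** $S$ is contained in every $L^r$. It is the union of the algebras $e\mathcal Me$ over the projections $e$ of finite trace. Any two elements of $S$ lie in a common such algebra, because $\tau(e\vee f)\le\tau(e)+\tau(f)$.

**(D)** If $P$ is continuous, then so is $\varphi$, by the polarization formula. Two polynomials in one variable with coefficients in $X$ that agree on $[0,\infty)$ have the same coefficients, since Vandermonde matrices are invertible.

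For $x\in L^r$, write $x^{(0)},x^{(1)},x^{(2)},x^{(3)}$ for $(\operatorname{Re}x)_+$, $(\operatorname{Im}x)_+$, $(\operatorname{Re}x)_-$, $(\operatorname{Im}x)_-$, in this order. These belong to $L^r_+$, and
$$
x=\sum_{k=0}^3 i^k x^{(k)}. \tag{1}
$$

## 3. Proof of the theorem

Orthogonal self-adjoint elements $x,y$ satisfy $xy=yx=0$, so $(x+y)^m=x^m+y^m$. Thus (i) implies (ii). Trivially, (ii) implies (iii).

Put $q=p/m$, so that $\|a^{1/m}\|_p^m=\|a\|_q$ for $a\in L^q_+$. By (1), any map $\Phi$ as in (i) must be given by
$$
\Phi(x)=\sum_{k=0}^3 i^k\,P\big((x^{(k)})^{1/m}\big)\qquad(x\in L^q). \tag{2}
$$
This proves uniqueness.

Now assume (iii), and *define* $\Phi\colon L^q\to X$ by (2). Then $\Phi(a)=P(a^{1/m})$ for $a\ge0$, and $\Phi(x)=\sum_k i^k\Phi(x^{(k)})$ for all $x$. If $x\to0$ in $L^q$, then each $x^{(k)}\to0$ in $L^q$, by (A) and because $\|h_\pm\|_q\le\|h\|_q$ for self-adjoint $h$. The roots in (2) therefore tend to $0$ in $L^p$, so
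$$
\Phi(x)\to0\quad\text{as }x\to0\text{ in }L^q. \tag{3}
$$

**Step 1: approximation.** Let $s_n(t)=\min\{n,\lfloor nt\rfloor/n\}$ for $t\ge0$, and let $a\in L^q_+$. The operator $s_n(a)$ has finite spectrum. Its support $1_{[1/n,\infty)}(a)$ has trace at most $n^q\|a\|_q^q$, so $s_n(a)\in S_+$.

The functions $(t-s_n(t))^q$ and $(t^{1/m}-s_n(t)^{1/m})^p$ tend to $0$ pointwise and are dominated by the $\nu_a$-integrable function $t^q$. By (B) and dominated convergence, $s_n(a)\to a$ in $L^q$ and $s_n(a)^{1/m}\to a^{1/m}$ in $L^p$. Since $P$ is continuous,
$$
\Phi(s_n(a))\to\Phi(a). \tag{4}
$$

**Step 2: $\Phi$ is linear on $S$.** Fix a projection $e$ of finite trace. By (C), it suffices to show that $\Phi$ agrees on $e\mathcal Me$ with the continuous linear map
$$
\Lambda\colon L^p\to X,\qquad \Lambda(x)=\varphi(x,e,\dots,e).
$$
By (1) and (2), it is enough to check this for positive $a\in e\mathcal Me$.

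Suppose first that $a$ has finite spectrum. Write $a=\sum_j\lambda_je_j$, with $\lambda_j\ge0$ and finitely many mutually orthogonal projections $e_j$ whose sum is $e$. By (iii) and homogeneity,
$$
P(e+ta)=\sum_j(1+t\lambda_j)^mP(e_j)\qquad(t\ge0). \tag{5}
$$
Compare the coefficients of $t$, divide by $m$, and use (iii) once more:
$$
\Lambda(a)=\sum_j\lambda_jP(e_j)=P\Big(\sum_j\lambda_j^{1/m}e_j\Big)=\Phi(a).
$$

For any positive $a\in e\mathcal Me$ we therefore have $\Lambda(s_n(a))=\Phi(s_n(a))$. Also $0\le a-s_n(a)\le e/n$ once $n\ge\|a\|$, so $s_n(a)\to a$ in $L^p$. The continuity of $\Lambda$ and (4) give $\Lambda(a)=\Phi(a)$.

**Step 3: $\Phi$ is linear on $L^q$.** For $x\in L^q$, put $x_n=\sum_k i^ks_n(x^{(k)})\in S$. By Steps 1 and 2, $x_n\to x$ in $L^q$ and
$$
\Phi(x_n)=\sum_k i^k\,\Phi\big(s_n(x^{(k)})\big)\to\Phi(x).
$$
Given $x,y\in L^q$ and $\lambda\in\mathbb C$, let $z=x+\lambda y$, and form $x_n,y_n,z_n$ in this way. Then $x_n+\lambda y_n-z_n\to0$ in $L^q$. By Step 2 and (3),
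$$
\Phi(x)+\lambda\Phi(y)-\Phi(z)=\lim_n\Phi(x_n+\lambda y_n-z_n)=0.
$$
Thus $\Phi$ is linear, and by (3) it is continuous.

**Step 4: $P(x)=\Phi(x^m)$.** Let $x\in L^p$, and put $x(t)=\sum_{k=0}^3t^kx^{(k)}$ for $t\in\mathbb C$. Both $P(x(t))$ and $\Phi(x(t)^m)$ are polynomials in $t$ with coefficients in $X$, the latter by (A) and Step 3. For $t\ge0$ we have $x(t)\ge0$, so they agree by the definition of $\Phi$. By (D), they also agree at $t=i$, where $x(i)=x$. This proves (i). $\blacksquare$

## 4. A by-product: arbitrary positive degree

On the positive cone, the same proof allows the polynomial hypothesis to be replaced by differentiability at projections.

**Proposition.** *Let $0<p,\alpha<\infty$. Let $P\colon L^p_+\to X$ be continuous and orthogonally additive on $S_+$, with $P(ta)=t^\alpha P(a)$ for all $t\ge0$ and $a\in L^p_+$. Suppose that for each projection $e$ of finite trace there is a linear map $D_e\colon e\mathcal Me\to X$, continuous for the operator norm, such that*
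$$
\lim_{t\downarrow0}\frac{P(e+ta)-P(e)}{t}=D_e(a)\qquad\big(a\in(e\mathcal Me)_+\big).
$$
*Then there is a unique continuous linear map $\Phi\colon L^{p/\alpha}\to X$ with $P(a)=\Phi(a^\alpha)$ for all $a\in L^p_+$.*

*Proof.* Replace $m$ by $\alpha$, so that $q=p/\alpha$. Formula (2) is again forced, and we take it as the definition of $\Phi$. Then $P(a)=\Phi(a^\alpha)$ for $a\in L^p_+$. Statement (3) and Step 1 are unchanged, since they use only that $P$ is continuous on $L^p_+$ and $P(0)=0$.

In Step 2, take $\Lambda=D_e/\alpha$ on $e\mathcal Me$. The right derivative of (5) at $t=0$ gives $\Lambda(a)=\sum_j\lambda_jP(e_j)=\Phi(a)$ for positive $a$ of finite spectrum. The equality extends to all positive $a\in e\mathcal Me$ by (4), because $s_n(a)\to a$ in operator norm. Step 3 is unchanged. $\blacksquare$
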